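\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}

\title{Two local maxima of an inducibility profile,\\ without flag algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $I_H(x)$ be the largest limiting induced density of $H$ in graphs whose edge density tends to $x$. Answering a question of Liu, Mubayi and Reiher, Balogh, Lidick\'y and Luo showed that $I_{K_{2,2,1}}$ has at least two local maxima in $(0,1)$. Their proof depends on a numerical flag algebra certificate.

We give a short, self-contained proof by elementary counting. It also locates the second peak: there is a strict local maximum at $x=3/4$.
\end{abstract}

\section{Introduction}

Given graphs $H$ and $G$, let $p(H,G)$ be the proportion of the $|V(H)|$-subsets of $V(G)$ that induce a copy of $H$. For $x\in[0,1]$ let
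\[
I_H(x)=\sup\Big\{\limsup_{j\to\infty}p(H,G_j)\ :\ |V(G_j)|\to\infty,\ p(K_2,G_j)\to x\Big\}.
\]
The largest value of this function is the \emph{inducibility} of $H$, a parameter that goes back to Pippenger and Golumbic~\cite{PG}. Liu, Mubayi and Reiher~\cite{LMR} studied the whole function and asked about its shape.

\begin{problem}[Liu, Mubayi, Reiher~\cite{LMR}]
Can $I_H$ have a non-trivial local maximum?
\end{problem}

Balogh, Lidick\'y and Luo showed that it can, already for the complete tripartite graph $K_{2,2,1}$.

\begin{theorem}[Balogh, Lidick\'y, Luo~\cite{BLL}]\label{thm:main}
There are at least two points of $(0,1)$ at which $I_{K_{2,2,1}}$ has a local maximum.
\end{theorem}

Let $T_k(n)$ be the balanced complete $k$-partite graph on $n$ vertices. The graphs $T_3(n)$ and $T_4(n)$ show that
\begin{equation}\label{eq:lower}
I_{K_{2,2,1}}(2/3)\ge \frac{10}{27}\qquad\text{and}\qquad I_{K_{2,2,1}}(3/4)\ge\frac{45}{128}.
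\end{equation}
The first value is the inducibility of $K_{2,2,1}$, see Pikhurko, Slia\v{c}an and Tyros~\cite{PST}, although we will not need this. The difficulty in Theorem~\ref{thm:main} is to show that the function drops below $45/128$ between these two points. In~\cite{BLL} this is done at $x=0.74$ with Razborov's flag algebras~\cite{Raz}, using a numerical certificate that is checked against all $156$ graphs on six vertices. We replace that computation with the following result, whose proof needs no computer and no outside theorem.

\begin{theorem}\label{thm:peak}
For all $x$ sufficiently close to $3/4$,
\[
I_{K_{2,2,1}}(x)\le \frac{45}{128}-\frac{15}{32}\left|x-\frac34\right|.
\]
\end{theorem}

The idea is to drop the constraint on the number of edges, and to charge a fixed price for each edge by which a graph misses the target. The price is high enough to keep an optimal graph close to $T_4(n)$. It is also low enough that repairing any defect of that graph is profitable. An optimal graph is therefore complete $4$-partite, and for such graphs the bound is a one-line expansion.

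Such penalties are standard in optimization, and the repair argument follows the stability method of Simonovits~\cite{Sim}. Our two tests, rewiring a vertex and flipping a pair, are the ones used for global maximizers in~\cite{PST} and by Liu, Pikhurko, Sharifzadeh and Staden~\cite{LPSS}. The penalty is what lets us apply them to $T_4(n)$, which does not maximize the density of $K_{2,2,1}$.

\medskip
\noindent{\bf Remark.}
We do not recover the numerical bound of~\cite{BLL} at $0.74$, since we do not compute the neighborhood in Theorem~\ref{thm:peak}. The other results of~\cite{BLL}, on general edge densities $(k-1)/k$ and on cliques with one edge removed, are not treated here.
\medskip

Throughout, $n$ is the number of vertices and $m=n/4$, which need not be an integer. A \emph{copy} is a $5$-set inducing $K_{2,2,1}$. We write $h(G)$ for the number of copies in $G$, $e(G)$ for the number of edges, $z(G)$ for the number of triples spanning exactly one edge, and $d_v$ for the degree of $v$. The graph $T_4(n)$ has about $6m^2$ edges and $3m^5$ copies, so it is asymptotically tight in the next lemma, which tells us what price to charge.

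\begin{lemma}\label{lem:count}
Every graph $G$ satisfies
\[
h(G)\le 9m^5-m^3e(G)-\frac{m^2}{4}\Big(\sum_v(d_v-3m)^2+2z(G)\Big).
\]
\end{lemma}

We prove Lemma~\ref{lem:count} in Section~\ref{sec:count} and Theorem~\ref{thm:peak} in Section~\ref{sec:peak}. Theorem~\ref{thm:main} is deduced in Section~\ref{sec:main}.

\section{Proof of Lemma~\ref{lem:count}}\label{sec:count}

\begin{proof}[Proof of Lemma~\ref{lem:count}]
We begin with the count used in~\cite[Section~2]{BLL}. For an edge $uv$, let $a$, $b$ and $c$ be the numbers of other vertices adjacent to $u$ only, to $v$ only, and to both. A copy in which $uv$ joins the two classes of size two contains one vertex of each kind. As $a+b+c\le 4m$, the number of such copies is at most
\[
abc\le \frac{a+b}{4}\cdot(a+b)c\le (a+b)m^2 .
\]
Each copy has four edges of this type. The sum of $a+b$ over all edges is $2P$, where $P$ is the number of triples spanning exactly two edges. Hence $4h(G)\le 2Pm^2$.

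Following Goodman~\cite{Goo}, count the ways to choose a vertex, a neighbor and a non-neighbor:
\[
2P+2z(G)=\sum_v d_v(n-1-d_v)\le\sum_v d_v(4m-d_v)=36m^3-4m\,e(G)-\sum_v(d_v-3m)^2 .
\]
Substituting this bound on $2P$ gives the lemma.
\end{proof}

\section{Proof of Theorem~\ref{thm:peak}}\label{sec:peak}

\begin{proof}[Proof of Theorem~\ref{thm:peak}]
Since $\binom n2\sim 8m^2$ and $\binom n5\sim\frac{128}{15}m^5$, it suffices to find $\delta>0$ such that every sufficiently large graph $G$ with $|e(G)-6m^2|\le\delta n^2$ satisfies
\begin{equation}\label{eq:goal}
h(G)\le 3m^5-\tfrac12m^3\,|e(G)-6m^2| .
\end{equation}
If there is no such $\delta$, then there is a sequence of graphs $G_0$ violating \eqref{eq:goal}, with $n\to\infty$ and $e_0:=e(G_0)=6m^2+o(n^2)$. All asymptotic notation refers to this sequence and is uniform in the vertices considered.

Among all $n$-vertex graphs, let $G$ maximize
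\[
\Psi(G)=h(G)-m^3\,|e(G)-e_0| .
\]
Comparison with $G_0$ gives
\begin{equation}\label{eq:psi}
\Psi(G)\ge h(G_0)>3m^5-\tfrac12m^3\,|e_0-6m^2| .
\end{equation}
Given a partition $V_1,\dots,V_4$ of $V(G)$, call a pair \emph{wrong} if it is an edge inside a part or a non-edge between two parts.

\medskip
\noindent{\bf Step 1: Some partition with $|V_i|=m+o(n)$ has only $o(n^2)$ wrong pairs.}

We have $\Psi(G)\le h(G)+m^3(e(G)-e_0)$, and $\Psi(G)\ge 3m^5-o(n^5)$ by \eqref{eq:psi}. So Lemma~\ref{lem:count} gives
\[
\sum_v(d_v-3m)^2+2z(G)=o(n^3).
\]
By Markov's inequality, all but $o(n)$ vertices have degree $3m+o(n)$ and lie in $o(n^2)$ triples spanning exactly one edge. Call these vertices \emph{good}.

Put $A_v=V(G)\setminus N(v)$, and let $v$ be good, so that $|A_v|=m+o(n)$. An edge inside $A_v$, or a non-edge between $A_v$ and its complement, forms with $v$ a triple spanning exactly one edge. Hence there are only $o(n^2)$ such pairs. In particular, all but $o(n)$ vertices $w\notin A_v$ satisfy $|A_w\cap A_v|=o(n)$. We can therefore choose four good vertices, each outside the sets $A_v$ of the earlier ones, so that their sets pairwise share $o(n)$ vertices. Adjusting these four sets by $o(n)$ vertices gives the partition.

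\medskip
\noindent{\bf Step 2: We may assume that every vertex is in only $o(n)$ wrong pairs.}

Let $v$ be any vertex, with $y_i|V_i|$ neighbors in $V_i$. Only $o(n^4)$ of the $5$-sets through $v$ contain a wrong pair avoiding $v$, so we may count the copies through $v$ as if $G-v$ were complete $4$-partite. If $v$ is the singleton class, we choose two neighbors of $v$ in each of two parts. Otherwise we choose a non-neighbor in $V_i$, two neighbors in $V_j$ and one neighbor in $V_k$, with $i,j,k$ distinct. Thus $v$ lies in $\frac14m^4F(y)+o(n^4)$ copies, where
\[
F(y)=\sum_{i<j}y_i^2y_j^2+2\sum_{(i,j,k)\text{ distinct}}(1-y_i)\,y_j^2\,y_k .
\]
Rewire $v$ so that its neighborhood becomes $(V_2\cup V_3\cup V_4)\setminus\{v\}$. This replaces $F(y)$ by $F(0,1,1,1)=15$ and changes the number of edges by at most $m\,|\sum y_i-3|+o(n)$. Since $\Psi$ cannot increase,
\begin{equation}\label{eq:vertex}
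F(y)+4\,\Big|\sum_i y_i-3\Big|\ge 15-o(1).
\end{equation}

Let $X$ be the sum of four independent $0/1$ variables with means $y_1,\dots,y_4$. As $y_i^2\le y_i$ and $|\mathbb EX-3|\le\mathbb E|X-3|$, the left side of \eqref{eq:vertex} is at most the expectation of
\[
\binom X2+2(4-X)X(X-1)+4\,|X-3| .
\]
For $X=0,1,2,3,4$ this expression equals $12,\,8,\,13,\,15,\,10$. Hence $X=3$ with probability $1-o(1)$. It follows that $\sum y_i(1-y_i)=\operatorname{Var}X=o(1)$ and $\sum y_i=3+o(1)$. So one $y_i$ is $o(1)$ and the other three are $1-o(1)$.

Now reassign all vertices at once, each to the part for which its $y_i$ is $o(1)$. A vertex that changes part was in at least $m-o(n)$ wrong pairs, so only $o(n)$ vertices do so. The new partition still has $|V_i|=m+o(n)$, and every vertex is in $o(n)$ wrong pairs.

\medskip
\noindent{\bf Step 3: There are no wrong pairs.}

Fix two vertices $u,v$. By Step~2, only $o(n^3)$ of the $5$-sets through $u$ and $v$ contain a wrong pair other than $uv$. Up to this error, the number of copies through $u$ and $v$ is as follows.
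\[
\begin{array}{l|cc}
 & uv\text{ an edge} & uv\text{ a non-edge}\\ \hline
u,v\text{ in the same part} & 0 & 3m^3\\
u,v\text{ in different parts} & 4m^3 & m^3
\end{array}
\]
Indeed, a non-edge $uv$ must be a class of the copy, and it is completed by an induced $K_{2,1}$ in the parts containing neither $u$ nor $v$. Each two of these parts contribute $m^3$. An edge inside a part contributes nothing, because for every edge of $K_{2,2,1}$ some third vertex is adjacent to just one of its ends. For an edge between two parts, there are two choices for the part containing the third class. Each gives $\frac12m^3+\frac12m^3+m^3$ copies, according to whether the singleton class is $\{u\}$, $\{v\}$ or the third class.

In both rows, flipping a wrong pair gains $3m^3-o(n^3)$ copies, while the penalty grows by at most $m^3$. This would increase $\Psi$, so no pair is wrong.

\medskip
\noindent{\bf Step 4: $G$ satisfies \eqref{eq:goal}.}

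We now know that $G$ is complete $4$-partite, with $|V_i|=(1+\varepsilon_i)m$, where $\sum\varepsilon_i=0$ and $\varepsilon_i=o(1)$. Put $s=\frac12\sum\varepsilon_i^2=-\sum_{i<j}\varepsilon_i\varepsilon_j$. Then $e(G)=(6-s)m^2$, and
\begin{align*}
h(G)&\le\frac{m^5}{4}\sum_{i<j}(1+\varepsilon_i)^2(1+\varepsilon_j)^2(2-\varepsilon_i-\varepsilon_j)\\
&=\frac{m^5}{4}\sum_{i<j}\Big(2+3(\varepsilon_i+\varepsilon_j)+4\varepsilon_i\varepsilon_j+O(s^{3/2})\Big)
=\big(3-s+O(s^{3/2})\big)m^5 .
\end{align*}
Since $s=o(1)$, this is at most $(3-s/2)m^5$ for large $n$, which is \eqref{eq:goal}.

\medskip
Finally, \eqref{eq:goal} and the triangle inequality give
\[
\Psi(G)\le 3m^5-\tfrac12m^3\,|e(G)-6m^2|-m^3\,|e(G)-e_0|\le 3m^5-\tfrac12m^3\,|e_0-6m^2| ,
\]
contradicting \eqref{eq:psi}.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
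Write $I=I_{K_{2,2,1}}$. A pair of vertices lies in a $10/\binom n2$ fraction of all $5$-sets, so adding or deleting edges shows that $|I(x)-I(x')|\le 10|x-x'|$ and $I(0)=0$. In particular, $I$ is continuous.

By \eqref{eq:lower} and Theorem~\ref{thm:peak}, $I$ has a strict local maximum at $3/4$, with value $45/128$. Since $I(2/3)\ge 10/27>45/128$, the maximum of $I$ on $[0,3/4]$ is attained at neither endpoint. This gives a second local maximum, which lies in $(0,3/4)$.
\end{proof}

\end{document}
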